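# Optimal rates and local limit theorems for arc patterns in random set partitions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An *arc* of a set partition joins two consecutive elements of a block. An *arc pattern* is a partition $P$ of $[\ell]$. An *occurrence* of $P$ in a partition $\pi$ is a sequence $x_1<\dots<x_\ell$ such that $(x_i,x_j)$ is an arc of $\pi$ whenever $(i,j)$ is an arc of $P$. Let $X_n$ count the occurrences of $P$ in a uniform random partition of $[n]$. The pattern $13|24$ gives the number of crossings. For $13|2$, the variable $n+X_n$ is the dimension index.

### Previous results

Chern, Diaconis, Kane and Rhoades [5] proved central limit theorems for crossings and the dimension index. Féray [6] extended these to every arc pattern and determined the order of the variance up to powers of $\log n$. Neither result gives a rate of convergence. Arenas-Velilla, Arizmendi and Paguyo [1, §8] asked for rates, suggesting Stein's method.

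As far as I know, rates and local theorems have been available only for the pattern $12$, which is equivalent to the number of blocks. There the rate $O(\log n/\sqrt n)$ is due to Hwang (see [4, §3.1]); see [8] for local theorems.

### New results

Fix a pattern with at least one arc, and let $\beta_1,\dots,\beta_p$ be its blocks in order of their minima. For $0\le i\le\ell$, let $d_i$ count the blocks $\beta$ that *span gap $i$*, meaning $\min\beta\le i<\max\beta$. Cutting at the unspanned gaps divides $[\ell]$ into $r$ *components*. We have $r\le p$, with equality exactly when all blocks are intervals.

Put
$$\sigma_n^2=\operatorname{Var}X_n,\qquad W_n=\frac{X_n-\mathbb EX_n}{\sigma_n},\qquad \gamma_n=\mathbb EW_n^3 .$$
Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, and put $d_K=\sup_x|\mathbb P(W_n\le x)-\Phi(x)|$.

**Theorem 1.** *Let $\varepsilon>0$.*

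**(a)** *We have $\sigma_n^2\asymp n^{2p-1}(\log n)^{-2\max(1,p-r)}$ and $\gamma_n=O(n^{-1/2})$.*

**(b)** *If $p\ge2$, then uniformly in $x$,*
$$\mathbb P(W_n\le x)=\Phi(x)+\frac{\gamma_n}6(1-x^2)\varphi(x)+O(n^{-1+\varepsilon}).$$
*In particular $d_K=O(n^{-1/2})$. If $p=1$, then $d_K\asymp\log n/\sqrt n$.*

**(c)** *Suppose that at least one of the points $1,\ell$ is not a singleton of $P$. Then, uniformly in $k\in\mathbb Z$, with $x_k=(k-\mathbb EX_n)/\sigma_n$,*
$$\sigma_n\mathbb P(X_n=k)=\varphi(x_k)\Big(1+\frac{\gamma_n}6(x_k^3-3x_k)\Big)+O(n^{-1+\varepsilon}).$$
*Moreover $\sum_k|\mathbb P(X_n=k)-\varphi(x_k)/\sigma_n|=O(n^{-1/2})$.*

Part (c) covers crossings, the dimension index, and all $k$-crossings and $k$-nestings. Its hypothesis cannot be dropped. For $P=1|24|3|5$,
$$X_n=\sum_{\text{arcs }(x,y)}(x-1)(y-x-1)(n-y).$$
The three factors sum to $n-2$, so $X_n$ is even whenever $n$ is even.

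The rate in (b) is attained by both statistics above, with explicit constants.

**Corollary 2.** *For crossings, $d_K\sim\dfrac{\sqrt3}{4\sqrt{2\pi n}}$. For the dimension index, $d_K\sim\dfrac1{3\sqrt{2\pi n}}$.*

*Proof.* By (b), $d_K=|\gamma_n|/(6\sqrt{2\pi})+O(n^{-1+\varepsilon})$. By [4, §3.3], the second and third central moments are asymptotic to $n^3/(3\log^2n)$ and $n^4/(2\log^3n)$ for crossings. For the dimension index they are asymptotic to $n^3/\log^2n$ and $2n^4/\log^3n$. Hence $\sqrt n\,\gamma_n$ tends to $3\sqrt3/2$ and $2$, respectively. ∎

We prove Theorem 1 by Fourier analysis in a Poisson model that combines ideas of Stam [13] and Fristedt [7]. Expanding in the nonlinear part of a statistic is standard for $U$-statistics [3]. Decoupling at high frequencies follows the work of Berkowitz [2] and Sah and Sawhney [12] on subgraph counts. The main new ingredients are Lemmas 3, 7 and 8.

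**Notation.** Define $\alpha$ by $\alpha e^\alpha=n$, and put $N=e^\alpha=n/\alpha$. Throughout, $n$ is large and $\delta\in(0,1/100)$ is fixed. We write $\tilde O(x)$ for $O(\alpha^Cx)$ with some constant $C$. A quantity is *negligible* if it is $O(N^{-C})$ for every $C$; an example is $e^{-c\alpha^2}$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability.

## 2. The Poisson model

Let $\rho$ be the law of a rate-one Poisson process $B$ on $[0,\alpha]$. We call the finite set $B$ a *colour* and write $\rho(F)=\int F\,d\rho$. Let $\eta$ be a Poisson process of colours with intensity $N\rho$, and put $S=\sum_{B\in\eta}|B|$. Then $\mathbb ES=n$.

After ranking the points, the nonempty colours form a partition of $[S]$. A given partition of $[n]$ with $k$ blocks appears with probability
$$\sum_m\frac{e^{-N}N^m}{m!}\cdot\frac{e^{-m\alpha}(m\alpha)^n}{n!}\cdot\frac{m(m-1)\cdots(m-k+1)}{m^n}=e^{1-N}\frac{\alpha^n}{n!}.$$
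So if $X$ counts the occurrences of $P$ in this partition, then $X$ conditioned on $S=n$ has the law of $X_n$.

Let $H_m(B_1,\dots,B_m)$ count the occurrences that use exactly these $m$ colours. Write $\eta^{(m)}$ for summation over ordered $m$-tuples of distinct members of $\eta$. Then $X=\sum_{m=1}^p\eta^{(m)}(H_m)/m!$. Define
$$h_j(B_1,\dots,B_j)=\frac1{(p-j)!}\int H_p(B_1,\dots,B_p)\,d\rho(B_{j+1})\cdots d\rho(B_p).$$
Put $h=h_1$, and put $h_2=0$ if $p=1$.

A *run* is a set of consecutive points of a colour. Under $\rho$, runs $t_1<\dots<t_m$ have intensity $e^{-(t_m-t_1)}dt$. Therefore $h_j(B_1,\dots,B_j)$ is the total weight of all *completions*, obtained as follows.

- Assign to each $B_i$ a different block of $P$, called its *role*, and choose a run of that size in $B_i$.
- Choose positions in $[0,\alpha]$ for the points of the remaining, *free*, blocks, so that all $\ell$ points appear in the order of their labels.
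- Weight the free positions by Lebesgue measure times $e^{-L}$, where $L$ is the sum of the diameters of the free blocks.

We use the multivariate Mecke formula and the following facts about Poisson multiple integrals $I_j$ [10, Chapters 4 and 12]. For symmetric kernels with all moments finite, and even $q$,
$$\eta^{(m)}(F)=\sum_{j=0}^m\binom mjN^{m-j}I_j\Big(\int F\,d\rho^{m-j}\Big),\qquad \|I_j(f)\|_q\le C_{j,q}N^{j/2}\|f\|_{L^q(\rho^j)}.\tag{1}$$
The inequality follows from the diagram formula and Hölder's inequality, since each diagram has at most $jq/2$ integration variables.

As $H_m\le(\sum_i|B_i|)^p$, formula (1) gives
$$Z:=\frac{X-\mathbb EX}{N^{p-1/2}}=\frac{I_1(h)}{N^{1/2}}+\frac{I_2(h_2)}{2N^{3/2}}+\mathcal R.\tag{2}$$
In every fixed $L^q$, the three terms are $\tilde O(1)$, $\tilde O(N^{-1/2})$ and $\tilde O(N^{-1})$, respectively.

## 3. The second and third moments

Put $g=h-\lambda|B|$, with $\lambda$ chosen so that $\rho(g\,|B|)=0$. Define
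$$s^2=\rho(g^2),\qquad \Gamma=\rho(g^3)+3\rho^2\big(h_2\,(g\otimes g)\big).$$
Section 5 shows that these quantities govern the variance and skewness of $X_n$. Set
$$(b,A)=\begin{cases}(\alpha^{r-1},\,0)&\text{if }r<p,\\ \big(\alpha^{p-2},\,\alpha^{p-1}/(p-1)!\big)&\text{if }r=p.\end{cases}$$

**Lemma 3.** *We have $s^2\asymp\alpha b^2$ and $\Gamma=O(\alpha b^3)$.*

*Proof.* **Step 1: the lower bound.** Write $G(\alpha)=h_0$. Integrating over the lengths of the gaps gives
$$G(\alpha)=\frac{\mathbb E(\alpha-T)_+^r}{r!\prod_{d_i>0}d_i},\tag{3}$$
where $T$ is a sum of independent exponential variables with rates $d_i>0$. This sum is nonempty because $P$ has an arc.

We have $\rho(h)=pG(\alpha)$. Changing the rate of every colour from $1$ to $y$ replaces $G(\alpha)$ by $G(y\alpha)$. Differentiating at $y=1$ gives $\operatorname{Cov}(h,|B|)=\alpha G'(\alpha)$. Since $|B|$ has mean and variance $\alpha$,
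$$\rho\big(g\cdot(1+\alpha-|B|)\big)=pG(\alpha)-\alpha G'(\alpha).$$
By (3), the right side has absolute value of order $\alpha^r$ if $r<p$, and of order $\alpha^{p-1}$ if $r=p$. In both cases this is $\alpha b$. Cauchy–Schwarz gives $s^2\ge c\alpha b^2$.

**Step 2: adding points.** Let $D_tF(B)=F(B\cup\{t\})-F(B)$, and let $D'$ act on the second argument of $h_2$. We claim that for fixed $q$,
$$\|D_th-A\|_q\le Cb,\qquad \|D_{t'}D_th\|_q\le Cb\,e^{-c|t-t'|},\tag{4}$$
$$\big\|D_tD'_{t'}h_2-(p-1)A/\alpha\big\|_q\le Cb\big(\alpha^{-1}+e^{-c|t-t'|}\big).\tag{5}$$

Let $R_t$ be one plus the distance between the $\ell$th points of $B$ to the left and right of $t$. Use $0$ or $\alpha$ if such a point does not exist. The variables $R_t$ have uniformly exponential tails. Adding $t$ creates or destroys $O(1)$ runs of size at most $\ell$, all within distance $R_t$ of $t$. For (5), put $R=R_t(B)+R_{t'}(B')$. The event $R>|t-t'|/2$ has probability $O(e^{-c|t-t'|})$.

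Suppose $r<p$. In a completion, each gap inside a component is spanned either by a prescribed run, which bounds its length, or by a free block, which supplies an exponentially decaying weight. Thus a component without a prescribed run contributes $O(\alpha)$. Any other component contributes $O(R_t^\ell)$ in the case of $h$, and $O(R^\ell)$ in the case of $h_2$.

One affected run therefore has weight $O(R_t^\ell b)$. Two affected runs have weight $O(R^\ell b/\alpha)$ if their roles lie in different components, and $O(R^\ell b)$ otherwise. In the latter case, if $R\le|t-t'|/2$, free blocks must cover a length at least $|t-t'|/2$. Using half of the exponential weight then gains a factor $e^{-|t-t'|/4}$. This proves (5) and the first bound in (4).

Suppose $r=p$. We may assume that the colours have at least $\ell$ points, since the complementary event contributes $\tilde O(N^{-1/(2q)})$ to the norms. Adding a point then increases the number of runs of each size at most $\ell$ by exactly one.

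By (3), $m$ consecutive free blocks in an interval of length $x\le\alpha$ have weight $x^m/m!+O(\alpha^{m-1})$. An affected run with role $\beta_i$ therefore has weight
$$\frac{t^{i-1}(\alpha-t)^{p-i}}{(i-1)!\,(p-i)!}+O(R_tb).$$
The main terms sum over $i$ to $A$. For two runs with $R\le|t-t'|/2$, the same calculation with three intervals gives $(p-1)A/\alpha+O(Rb/\alpha)$, by the multinomial theorem. When $R>|t-t'|/2$, use the trivial bound $O(\alpha^{p-2})$. Again (5) and the first bound in (4) follow.

In both cases, the bounds for $D_th-A$ remain valid after adding $t'$ to $B$. Also $D_{t'}D_th=0$ if $B$ has at least $\ell$ points between $t$ and $t'$. Hölder's inequality gives the second bound in (4).

**Step 3: the upper bounds.** Let $u_t$ be the conditional expectation of $D_tg$ given $B\cap[0,t)$. The Poisson covariance identity [9] gives
$$\operatorname{Cov}(F,g)=\int_0^\alpha\rho(u_tD_tF)\,dt,\qquad \operatorname{Cov}(F,|B|)=\int_0^\alpha\rho(D_tF)\,dt.\tag{6}$$
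By (3), $\rho(h-A|B|)=O(\alpha b)$. Hence (4) and (6) give
$$\lambda-A=\frac{\rho\big((h-A|B|)\,|B|\big)}{\alpha^2+\alpha}=O(b).$$
Thus $\|D_tg\|_q=O(b)$ and $\operatorname{Var}g=O(\alpha b^2)$. The identity $0=\alpha\rho(g)+\operatorname{Cov}(g,|B|)$ gives $\rho(g)=O(b)$. This proves $s^2=O(\alpha b^2)$.

Put $\bar g=g-\rho(g)$ and $U_t=u_tD_tg$. By (4) and the product rule for $D$, we have $\|D_{t'}U_t\|_2\le Cb^2e^{-c|t-t'|}$. So (6) gives $\operatorname{Cov}(U_t,g)=O(b^3)$. Applying (6) to $\bar g^2$,
$$\rho(\bar g^3)=\int_0^\alpha\Big(2\operatorname{Cov}(U_t,g)+\rho\big(u_t(D_tg)^2\big)\Big)dt=O(\alpha b^3).$$
Consequently $\rho(g^3)=O(\alpha b^3)$.

By orthogonality, in the second term of $\Gamma$ we may replace $h_2$ by
$$F_2=h_2-(p-1)A|B||B'|/\alpha.$$
Its integral in one argument is $F_1=(p-1)(h-A|B|)$. Applying (6) in both arguments gives
$$\rho^2\big(F_2\,(g\otimes g)\big)=\rho(g)^2\rho(F_1)+2\rho(g)\int\rho(u_tD_tF_1)\,dt+\iint\rho^2\big((u_t\otimes u_{t'})D_tD'_{t'}F_2\big)\,dt\,dt'.$$
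Each term is $O(\alpha b^3)$ by (4) and (5). ∎

## 4. Decay of the characteristic function

Put $\Psi(\theta,u)=\mathbb Ee^{i(\theta X+uS)}$ and $\tau=\theta N^{p-1}$.

**Proposition 4.** *Suppose $|\theta|,|u|\le\pi$ and $|\tau|+|u|\ge N^{-1/2+\delta}$. Then $\Psi(\theta,u)=O(N^{-p-1})$, uniformly, in each of the following cases:*

1. *$p=1$;*
2. *$p\ge2$ and $|\tau|\le N^{1/2-\delta}$;*
3. *$p\ge2$, $|\tau|\ge N^{0.4}$, and at least one of $1,\ell$ is not a singleton.*

### 4.1 Proof of case 1

Put $a=\ell-1$ and $\psi_k=\theta(k-a)_++uk$. Here $X=\sum_{B\in\eta}(|B|-a)_+$, so
$$|\Psi|=\exp\Big(-\sum_k\frac{\alpha^k}{k!}(1-\cos\psi_k)\Big).$$
For $k=\lfloor\alpha\rfloor$, the coefficients of terms $k$ and $k+1$ are at least $cN/\sqrt\alpha$. Also
$$\psi_{k+1}-\psi_k=\theta+u,\qquad k\psi_{k+1}-(k+1)\psi_k=a\theta.$$
Hence $\Psi$ is negligible unless, modulo $2\pi$,
$$(\theta,u)=(2\pi m/a,\,-2\pi m/a)+O(N^{-1/2+\delta/2})$$
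for some integer $m$. The hypothesis excludes $a\mid m$, so $a\ge2$. The term $k=a-1$ now gives $|\Psi|\le e^{-c\alpha^2}$ if $a\ge3$, and $|\Psi|\le e^{-2\alpha+o(1)}$ if $a=2$. ∎

### 4.2 Random signs and switches

Let $Q$ be a polynomial of degree at most $p$ in independent uniform signs. We use three standard consequences of hypercontractivity [11, Chapter 9]:
$$\|Q\|_q\le C_q\|Q\|_2,\qquad \mathbb P(|Q|>\alpha^p\|Q\|_2)\le e^{-c\alpha^2},\qquad \mathbb P\big(|Q|\ge\tfrac12\|Q\|_2\big)\ge c.\tag{7}$$
For signs $\xi_v$, write $\xi_I=\prod_{v\in I}\xi_v$.

**Lemma 5.** *Let $Y=\sum_{|I|\le p}y_I\xi_I$ be a real polynomial in at most $N$ signs. Suppose*
$$\sum_v\sin^2y_v\ge\alpha^2,\qquad \sum_{|I|\ge2}y_I^2\le N^{-1/2}.$$
*Then $\mathbb Ee^{iY}$ is negligible, uniformly in $Y$.*

*Proof.* Let $Q$ be the part of degree at least two, and fix $J$. By (7), replacing $e^{iQ}$ by $\sum_{m<J}(iQ)^m/m!$ costs $O(N^{-J/4})$. This sum is a polynomial in the signs of degree at most $pJ$, and its coefficients have total absolute value at most $N^{C_J}$. For each of its monomials,
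$$\big|\mathbb E\,\xi_Ie^{i\sum_vy_v\xi_v}\big|\le\prod_{v\notin I}|\cos y_v|\le e^{-(\alpha^2-pJ)/2}.$$
Since $J$ is arbitrary, the lemma follows. ∎

We next build $\eta$ using signs. Let $\mu$ be a measure on pairs of colours $(B^+,B^-)$ whose marginals satisfy $\mu^\pm\le N\rho$. Take a Poisson process of pairs with intensity $\mu$, and call its members *switches*. For each switch $v$, choose an independent uniform sign $\xi_v$ and retain $B_v^{\xi_v}$. Add an independent Poisson process of colours with intensity $N\rho-(\mu^++\mu^-)/2$. The result has the law of $\eta$.

Choose a set $V$ of switches without looking at the signs. Let $\mathcal G$ be generated by everything except the signs in $V$. Then
$$X=\sum_{I\subseteq V,\ |I|\le p}c_I\xi_I$$
with $\mathcal G$-measurable coefficients. For $I=\{v_1,\dots,v_j\}$, put
$$\Delta_Ih_j=\sum_{e\in\{\pm1\}^j}e_1\cdots e_j\,h_j(B_{v_1}^{e_1},\dots,B_{v_j}^{e_j}).$$

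**Lemma 6.** *W.o.p. every $B_v^\pm$ has at most $\alpha^2$ points and, for all $I\subseteq V$ with $1\le j=|I|\le p$,*
$$c_I=2^{-j}N^{p-j}\big(\Delta_Ih_j+O(N^{-1/2+\delta/2})\big),\qquad |\Delta_Ih_j|\le\alpha^C.$$
*Here $C$ depends only on $P$. For $j=p$ there is no error term.*

*Proof.* The size bound follows from Poisson tails, and it implies the bound on $\Delta_Ih_j$.

Let $\Delta_IX$ be the corresponding alternating sum of $X$ over the signs in $I$. Then $2^jc_I=\mathbb E[\Delta_IX\mid\mathcal G]$. Only occurrences using all $j$ switched colours survive in $\Delta_IX$. By the Mecke formula, when we sum over $I$ the other colours may be treated as an independent copy of $\eta$. The number of occurrences using all of $B_1,\dots,B_j$ is then
$$\sum_{m=0}^{p-j}\frac1{m!}\eta^{(m)}\big(H_{j+m}(B_1,\dots,B_j,\cdot)\big).$$
By (1), this differs from $N^{p-j}h_j$ by $\tilde O(N^{p-j-1/2})$ in $L^q$, with the $B_i$ integrated against $\rho$. The difference is zero if $j=p$. Using $\mu^\pm\le N\rho$ and Jensen's inequality,
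$$\mathbb E\sum_{|I|=j}\big|2^jN^{j-p}c_I-\Delta_Ih_j\big|^q=\tilde O(N^{j-q/2}).$$
Apply Markov's inequality with $q$ arbitrarily large. ∎

### 4.3 Low frequencies

**Lemma 7.** *Let $p\ge2$, $\tau\in\mathbb R$ and $|u|\le\pi$. Put $\omega=\min(1,|\tau|+|u|)$ and $\psi(B)=\tau h(B)+u|B|$. Then*
$$1-|\rho(e^{i\psi})|\ge\alpha^{-C}\omega^2.$$

*Proof.* Let $\beta^*$ be the first nonsingleton block. The assertion is invariant under reflection of $P$. Since $p\ge2$, we may therefore assume that $\beta^*$ is not an interval containing $\ell$.

Suppose the first $\ell$ points of $B$ are $t_1<\dots<t_\ell$. Counting completions whose run starts at $t_1$ gives
$$F(t):=h(B)-h(B\setminus\{t_1\})=\sum_{\beta\in P}G_{\beta,0}(t_1)\Big(\prod_{i=1}^{|\beta|-1}G_{\beta,i}(t_{i+1}-t_i)\Big)G_{\beta,|\beta|}(\alpha-t_{|\beta|}).$$
Here the points of $\beta$ divide the gaps of $P$ into $|\beta|+1$ groups. The function $G_{\beta,i}$ is the convolution on $[0,\infty)$ of one function $e^{-dx}$ for each gap in group $i$, where $d$ counts the blocks other than $\beta$ spanning that gap.

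Each $G_{\beta,i}$ is an exponential polynomial and is positive for $x>0$. Its order of vanishing at $0$ is one less than the number of its gaps. The last factor has a nonzero polynomial part $G_\beta^\circ$, whose degree is one less than the number of its gaps with $d=0$.

Replace each last factor by $G^\circ_\beta$. On $[0,1]^\ell$ this changes $F$ and its first derivatives by $\tilde O(1/N)$. The result is a finite sum $\sum_{m\ge0}\alpha^mF_m(t)$, where the $F_m$ are entire and independent of $\alpha$.

We claim that some $F_m$ is nonconstant. Otherwise, since singleton blocks contribute functions of $t_1$ alone, the contribution of the nonsingleton blocks is independent of $t_2,\dots,t_\ell$. Divide this contribution by $t_1^{\min\beta^*-1}$ and let $t_1\to0$. Only $\beta^*$ survives. So, for $t_1=0$ and every $\alpha$, the product
$$\Big(\prod_{i=1}^{|\beta^*|-1}G_{\beta^*,i}(t_{i+1}-t_i)\Big)G^\circ_{\beta^*}(\alpha-t_{|\beta^*|})$$
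is independent of $t_2,\dots,t_\ell$. This is impossible in each of the two cases:

- If $\beta^*$ is not an interval, one of the inner factors vanishes at $0$, although the product is not identically zero.
- If $\beta^*$ is an interval, the inner factors equal $1$. The gap after $\beta^*$ and the last gap are distinct and unspanned, so $G^\circ_{\beta^*}$ has positive degree.

Take the largest $m$ for which $F_m$ is nonconstant. There are a coordinate $i$ and a fixed box in $\{0<t_1<\dots<t_\ell<1\}$ on which $|\partial_iF|\asymp\alpha^m$. Let $t$ be uniform in this box. Given the other coordinates, $\alpha^{-m}F(t)$ has a bounded density supported on an interval of bounded length. Writing $\langle x\rangle=|e^{ix}-1|$, we obtain
$$\mathbb E\langle\tau F(t)+u\rangle^2\ge c\min(1,\tau^2).\tag{8}$$

Choose $y$ so that $\kappa^2:=\rho(\langle\psi+y\rangle^2)=2(1-|\rho(e^{i\psi})|)$. Form $B$ from the points $t_i$ and an independent Poisson process on $[1,\alpha]$. Both $B$ and $B\setminus\{t_1\}$ have bounded density with respect to $\rho$, and their values of $\psi$ differ by $\tau F(t)+u$. Subadditivity of $\langle\cdot\rangle$ and (8) give $\kappa\ge c\min(1,|\tau|)$.

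Finally,
$$\rho(\langle u|B|+y\rangle^2)\ge2\big(1-e^{-\alpha(1-\cos u)}\big)\ge cu^2,$$
so $c|u|\le\kappa+|\tau|\,\|h\|_2$. Since $\|h\|_2=\tilde O(1)$, these two bounds prove the lemma. ∎

*Proof of case 2.* Put $k=N^\delta/\omega^2$, so that $N^\delta\le k\le N^{1-\delta}$. Take $\mu=k\,\rho\otimes\rho$, and let $V$ consist of all switches. W.o.p. $|V|\le2k$. By Lemma 6, the linear coefficients of $\theta X+uS$ are w.o.p.
$$y_v=\tfrac12\big(\psi(B_v^+)-\psi(B_v^-)\big)+O(\omega N^{-\delta/2}).$$
The squared sine of the main term has mean $(1-|\rho(e^{i\psi})|^2)/2$. By Lemma 7 and Chernoff's bound, these squared sines sum to at least $N^\delta\alpha^{-C}$ w.o.p. The squared errors sum to $O(1)$. Hence $\sum_v\sin^2y_v\ge\alpha^2$.

Since $|\tau|k\le N^{1/2}$, we also have
$$\theta^2\sum_{|I|\ge2}c_I^2=\tilde O(\tau^2k^2/N^2)=\tilde O(1/N).$$
Lemma 5, applied conditionally on $\mathcal G$, shows that $\Psi$ is negligible. ∎

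### 4.4 High frequencies

By reflection, assume $|\beta_1|\ge2$. Fix $2\le j\le p$. We construct switches for which $\Delta_Ih_j$ is nearly a diagonal array.

Put $m_i=\min\beta_i$. Call an index $i\le j$ *clustered* if $(1,2)$ is not an arc of $P$ and $\beta_i$ is an interval, possibly a singleton. Otherwise call $i$ *ordinary*. The index $1$ is always ordinary.

Let $D=\lceil\alpha^2\rceil$ and $w=\alpha^{-K}$, with a large constant $K$ chosen below. Divide $[0,w]$ into $D$ equal *windows*. Divide each window into equal *slots*, labelled from left to right
$$j',\ (j-1)',\ \dots,\ 2',\ 1,\ 2,\ \dots,\ m_j.$$
For $m_j<z\le\ell$, let slot $z$ be $[z,z+\frac12]$, the same for all windows.

A random pair of *class $(i,a)$* is defined as follows, using the slots of window $a$ and independent uniform points.

- If $i$ is ordinary, $B^+$ has one point in slot $z$ for each $z\in\beta_i$. For $i=1$, obtain $B^-$ by deleting the first point. For $i\ge2$, obtain $B^-$ by moving the first point to slot $i'$.
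- If $i$ is clustered, $B^+$ has $\ell$ points in slot $i'$ and $\ell+1$ points in slot $m_i$. Obtain $B^-$ by moving a randomly chosen point from slot $m_i$ to slot $i'$.

In each case, add the same independent rate-one Poisson process on $[\ell+1,\alpha]$ to both colours.

**Lemma 8.** *Let $I=\{v_1,\dots,v_j\}$, where $v_i$ has class $(i,a_i)$ and all the colours have at most $\alpha^2$ points. Then*
$$\Delta_Ih_j=M_I+O(\alpha^Cw),$$
*where $M_I\ge c$ if all $a_i$ are equal, and $M_I=0$ otherwise. The constants depend only on $P$. If $j=p$, then $\Delta_Ih_p$ equals $1$ or $0$ in these respective cases.*

*Proof.* Completions with a free point in $[0,w]$ have total weight $O(\alpha^Cw)$, and there are none if $j=p$. Discard them, and let $M_I$ be the remaining alternating sum. The points in $[0,w]$ now matter only through their relative order.

Suppose the $a_i$ are not all equal, and take the least $i$ with $a_i\ne a_1$. The slots strictly between $i'$ and $m_i$ can be used only by colours with index less than $i$. None of those colours uses window $a_i$. So flipping switch $v_i$ leaves the order of the coloured points unchanged, and $M_I=0$.

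Now suppose that all $a_i$ are equal. For an ordinary colour, runs not starting at its first point cancel in the alternating sum. For colour $1$, what remains is the runs starting at the first point of $B^+$.

For a clustered colour, runs not contained in one of its two slots cancel, because all roles have size at most $\ell$. For each size, what remains is one run inside slot $m_i$, with sign $+$, and one run inside slot $i'$, with sign $-$.

We claim that after these cancellations no completion exists if any of $v_2,\dots,v_j$ has sign $-$.

*Suppose $(1,2)$ is an arc.* All colours are ordinary. If some sign is $-$, the two leftmost points are first points of different colours, and both must be used. They cannot form the arc $(1,2)$.

*Suppose $(1,2)$ is not an arc.* All $j$ runs start before every free point, so their roles are $\beta_1,\dots,\beta_j$ in some order. A run inside a single slot can only have an interval as its role. By counting, the ordinary colours take exactly the roles that are not intervals. Each of these colours uses its first two points. Whatever the signs, their second points are in the same order as the second points of the corresponding blocks $\beta_i$. Hence each ordinary colour $i$ has role $\beta_i$. In particular colour $1$ supplies the leftmost point of the occurrence, so no sign is $-$.

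This proves the claim. When all signs are $+$, the order of the starting points forces colour $i$ to have role $\beta_i$. This determines the runs, and their points are in the order required by $P$. For $j=p$ we get exactly one occurrence. For $j<p$, placing every free point $z$ in $[z,z+\frac12]$ gives completions of total weight at least $c$. ∎

*Proof of case 3.* **Choice of parameters.** First suppose $|\theta|\le N^{-0.05}$. Take the least $j\ge2$ with $|\theta|N^{p-j}\le N^{-0.05}$. This quantity is at least $N^{-0.6}$ if $j=2$, and at least $N^{-1.05}$ if $j\ge3$. So there is an integer $1\le k\le\lceil N^{0.95}\rceil$ such that
$$U:=N^{p-j}k^{(j-1)/2}\quad\text{satisfies}\quad N^{-1/8}\le|\theta|U\le N^{-0.05}.\tag{9}$$
If $|\theta|>N^{-0.05}$, take $j=p$ and $k=1$.

Let $\mu$ be $N^{0.96}$ times the sum of the laws of all classes. Each marginal of each class has density $\tilde O(1)$ with respect to $\rho$, so $\mu^\pm\le N\rho$.

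Put $k_1=\lceil N^{1/3}\rceil$. Let $V_1$ contain $k_1$ switches from each class $(1,a)$. For $2\le i\le j$, let $V_i$ contain $k$ switches from each class $(i,a)$. There are enough switches w.o.p. Take $V=\bigcup_iV_i$, condition on $\mathcal G$, and assume the conclusions of Lemma 6.

**Decoupling.** Take independent copies $\xi'$ of the signs in $V_2,\dots,V_j$. Applying Cauchy–Schwarz once for each of these groups gives
$$\big|\mathbb E_\xi e^{i(\theta X+uS)}\big|^{2^{j-1}}\le\mathbb E_{\xi,\xi'}\exp\Big(i\theta\sum_{J\subseteq V_1}Y_J\xi_J\Big),\tag{10}$$
where
$$Y_J=\sum_{\substack{\emptyset\ne I_i\subseteq V_i\\2\le i\le j}}c_{J\cup I_2\cup\dots\cup I_j}\prod_{i=2}^j(\xi_{I_i}-\xi'_{I_i}).$$
The term $uS$ cancels because the switches outside $V_1$ preserve size. It suffices to show that, w.o.p. over the signs outside $V_1$, the polynomial $\theta\sum_JY_J\xi_J$ satisfies the hypotheses of Lemma 5.

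**The range $|\theta|>N^{-0.05}$.** Since $j=p$, we have $Y_J=0$ for $|J|\ge2$. By Lemmas 6 and 8, for $v$ of class $(1,a)$,
$$Y_v=2^{-p}\prod_{i=2}^p(\xi_{i,a}-\xi'_{i,a}),$$
where $\xi_{i,a}$ is the sign of the selected switch of class $(i,a)$. This equals $\pm\frac12$ with probability $2^{1-p}$, independently for different $a$. W.o.p. this happens for some $a$, and then
$$\sum_v\sin^2(\theta Y_v)\ge k_1\sin^2(\theta/2)\ge\alpha^2.$$

**The range $|\theta|\le N^{-0.05}$.** The summands defining $Y_J$ are orthogonal, so Lemma 6 gives $\|Y_J\|_2=\tilde O(UN^{1-|J|})$. By (7), w.o.p. the same bound holds for all $|Y_J|$. Consequently
$$\theta^2\sum_{|J|\ge2}Y_J^2=\tilde O(k_1^2/N^2),\qquad \max_v|\theta Y_v|\le1.$$

For $v$ of class $(1,a)$, let $Y_v^*$ be the part of $Y_v$ in which each $I_i$ is a single switch of class $(i,a)$. Lemmas 6 and 8 give
$$\|Y_v-Y_v^*\|_2\le\alpha^C(w+N^{-1/3})U,$$
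with $C$ independent of $K$. For large $K$ they also give $\|Y_v^*\|_2\ge cU$. Choose such a $K$ with $K>C+p$. Then (7) shows that w.o.p. $\max_v|Y_v-Y_v^*|=o(U)$.

By the last inequality in (7), for each $a$ there is probability at least $c$ that at least $ck_1$ switches of class $(1,a)$ satisfy $|Y_v^*|\ge cU$. These $D$ events are independent, so w.o.p. one of them occurs. By (9),
$$\sum_v\sin^2(\theta Y_v)\ge ck_1N^{-1/4}\ge\alpha^2.$$

In both ranges, Lemma 5 and (10) show that $\Psi$ is negligible. This completes the proof of Proposition 4. ∎

## 5. Proof of Theorem 1

**Expansion near the origin.** Let $|t|,|v|\le N^\delta$. Put $f=th+v|B|$ and $\Lambda=I_1(f)/\sqrt N$. The Poisson exponential formula and the Mecke formula give
$$\mathbb Ee^{i\Lambda}=\exp\Big(N\rho\big(e^{if/\sqrt N}-1-if/\sqrt N\big)\Big),$$
$$\mathbb E\big[I_2(h_2)e^{i\Lambda}\big]=N^2\rho^2\Big(h_2\,\big(e^{if/\sqrt N}-1\big)^{\otimes2}\Big)\,\mathbb Ee^{i\Lambda}.$$
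Since $S-n=I_1(|B|)$, Taylor expansion and (2) yield
$$\mathbb Ee^{itZ+iv(S-n)/\sqrt N}=e^{-\rho(f^2)/2}\left(1+\frac{i^3\big[\rho(f^3)+3t\rho^2(h_2\,(f\otimes f))\big]}{6\sqrt N}\right)+\tilde O(N^{-1+6\delta}).\tag{11}$$

The integral of the left side over $|v|\le\pi\sqrt N$ equals
$$2\pi\sqrt N\,\mathbb P(S=n)\,\mathbb E[e^{itZ}\mid S=n].$$
By cases 1 and 2 of Proposition 4, the range $|v|>N^\delta$ contributes $O(N^{-3/2})$.

Write $f=tg+v'|B|$, where $v'=v+\lambda t$. Lemma 3 and the bound $\lambda=\tilde O(1)$ give
$$\rho(f^2)=s^2t^2+(\alpha^2+\alpha)v'^2\ge\alpha^{-C}(t^2+v^2).$$
We may therefore integrate the main term of (11) over all real $v$, with negligible error. The expression in square brackets is a homogeneous cubic in $(t,v')$ whose $t^3$ coefficient is $\Gamma$. Its odd powers of $v'$ integrate to zero.

Taking $t=0$ gives $\mathbb P(S=n)\asymp1/(\alpha\sqrt N)$. Dividing by the integral at $t=0$, we obtain, for $|t|\le N^\delta$,
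$$\mathbb E[e^{itZ}\mid S=n]=e^{-s^2t^2/2}\left(1+\frac{a_0\,it+\Gamma(it)^3/6}{\sqrt N}\right)+\tilde O(N^{-1+6\delta}),\tag{12}$$
where $a_0=\tilde O(1)$ is real and independent of $t$.

**Part (a).** Let $E(t)$ be the error in (12). For each fixed $q$, formula (2) and the estimate for $\mathbb P(S=n)$ give $\mathbb E[|Z|^q\mid S=n]=\tilde O(\sqrt N)$. So $E^{(q)}=O(N)$ on $[-1,1]$. On this interval, the Landau–Kolmogorov inequality states that
$$\|E^{(j)}\|_\infty\le C_q\big(\|E\|_\infty+\|E\|_\infty^{1-j/q}\|E^{(q)}\|_\infty^{j/q}\big).$$
Taking $q$ large gives $E^{(j)}(0)=O(N^{-1+7\delta})$ for $j\le3$. Hence the first three cumulants of $Z$ given $S=n$ are
$$a_0/\sqrt N,\qquad s^2,\qquad \Gamma/\sqrt N,\tag{13}$$
each with error $\tilde O(N^{-1+7\delta})$. By Lemma 3,
$$\sigma_n^2\asymp N^{2p-1}\alpha b^2,\qquad \gamma_n=\frac{\Gamma}{s^3\sqrt N}+\tilde O(N^{-1+7\delta})=O\big((N\alpha)^{-1/2}\big).$$
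Since $N\alpha=n$ and $\alpha\sim\log n$, this proves (a).

**Part (b).** Put $s_n=\sigma_n/N^{p-1/2}$. Both $s_n$ and $1/s_n$ are $\tilde O(1)$. Centring and scaling (12) by means of (13) gives
$$\mathbb Ee^{itW_n}=e^{-t^2/2}\Big(1+\frac{\gamma_n}6(it)^3\Big)+O(N^{-1+8\delta})\qquad(|t|\le s_nN^\delta).\tag{14}$$
For $s_nN^\delta\le|t|\le\pi\sigma_n$, the main term of (14) is negligible. In that range, whenever a case of Proposition 4 applies to $\theta=t/\sigma_n$, we also have
$$|\mathbb Ee^{itW_n}|\le\frac{\sup_u|\Psi(t/\sigma_n,u)|}{\mathbb P(S=n)}=\tilde O(N^{-p-1/2}).\tag{15}$$

Let $\mathcal E(t)$ be $\mathbb Ee^{itW_n}$ minus the main term of (14). Esseen's smoothing inequality gives
$$\sup_x\Big|\mathbb P(W_n\le x)-\Phi(x)-\frac{\gamma_n}6(1-x^2)\varphi(x)\Big|\le C\int_{-T}^T\frac{|\mathcal E(t)|}{|t|}\,dt+\frac CT.$$
The range $|t|\le1/N$ contributes $O(1/N)$, because $\mathcal E(t)=O(|t|)$.

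If $p\ge2$, take $T=N^{1-2\delta}$. Case 2 of Proposition 4 gives (15) up to $T$, so the right side is $O(N^{-1+9\delta})$. As $\delta$ is arbitrary, the expansion in (b) follows.

If $p=1$, take $T=\sigma_n$ and use case 1. This gives $d_K=O(1/\sigma_n)$, where $\sigma_n\asymp\sqrt n/\log n$. Conversely, $X_n$ is integer valued, so Chebyshev's inequality shows that it has an atom of mass at least $c/\sigma_n$. Since $\Phi$ is continuous, $d_K\ge c/(2\sigma_n)$.

**Part (c).** Under the hypothesis of (c), Proposition 4 gives (15) throughout $s_nN^\delta\le|t|\le\pi\sigma_n$. Use the inversion formula
$$\sigma_n\mathbb P(X_n=k)=\frac1{2\pi}\int_{-\pi\sigma_n}^{\pi\sigma_n}e^{-itx_k}\,\mathbb Ee^{itW_n}\,dt.$$
The range of (15) contributes $\tilde O(\sigma_nN^{-p-1/2})=\tilde O(1/N)$. The range of (14) gives the stated main term with error $\tilde O(N^{-1+9\delta})$. This proves the local expansion.

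Finally, sum this expansion over $|x_k|\le\log n$, with $\varepsilon<1/2$. By (a),
$$\sum_{|x_k|\le\log n}\big|\mathbb P(X_n=k)-\varphi(x_k)/\sigma_n\big|=O(n^{-1/2}).$$
By Poisson summation and Gaussian tails, the numbers $\varphi(x_k)/\sigma_n$ sum to $1+O(1/n)$ in this range and to $O(1/n)$ outside it. Hence $\mathbb P(|W_n|>\log n)=O(n^{-1/2})$, and the last assertion of (c) follows. ∎

## References

1. S. Arenas-Velilla, O. Arizmendi and J. E. Paguyo, *Central limit theorem for crossings in randomly embedded graphs*, arXiv:2308.11570.
2. R. Berkowitz, *A local limit theorem for cliques in $G(n,p)$*, arXiv:1811.03527.
3. P. J. Bickel, F. Götze and W. R. van Zwet, *The Edgeworth expansion for U-statistics of degree two*, Ann. Statist. 14 (1986).
4. B. Chern, P. Diaconis, D. M. Kane and R. C. Rhoades, *Closed expressions for averages of set partition statistics*, Res. Math. Sci. 1 (2014); arXiv:1304.4309.
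5. B. Chern, P. Diaconis, D. M. Kane and R. C. Rhoades, *Central limit theorems for some set partition statistics*, arXiv:1502.00938.
6. V. Féray, *Central limit theorems for patterns in multiset permutations and set partitions*, Ann. Appl. Probab. 30 (2020); arXiv:1811.03923.
7. B. Fristedt, *The structure of random partitions of large sets*, technical report, University of Minnesota, 1987.
8. H.-K. Hwang, C.-Y. Li and V. Zacharovas, *Elementary asymptotics for the Stirling numbers of the second kind: The central range*, arXiv:2605.29633.
9. G. Last and M. Penrose, *Poisson process Fock space representation, chaos expansion and covariance inequalities*, Probab. Theory Related Fields 150 (2011).
10. G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.
11. R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014.
12. A. Sah and M. Sawhney, *Local limit theorems for subgraph counts*, arXiv:2006.11369.
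13. A. J. Stam, *Generation of a random partition of a finite set by an urn model*, J. Combin. Theory Ser. A 35 (1983).
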